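\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\lat}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}

\title{Generalized Shioda--Inose structures of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalized Shioda--Inose structure presents a generalized Kummer surface $Km(A,G)$ as the quotient, by the same group $G$, of a K3 surface whose transcendental lattice is isometric to that of the torus $A$. Morrison treated the order 2, and Garbagnati and Prieto Monta\~nez the order 3. We give necessary and sufficient conditions for the existence of such a structure for every 2-dimensional torus, projective or not, and every finite symplectic group without translations. All the groups occur except the binary tetrahedral one. We also prove that on Abelian surfaces the obstruction in order 6 disappears if the group acting on the K3 surface is $\mathfrak S_3$, while in order 4 and Picard number 19 no change of group removes the obstruction.
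\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be a 2-dimensional complex torus and let $G\neq 1$ be a finite group of automorphisms of $A$ which preserves the holomorphic 2-form and contains no non trivial translation. We call $(A,G)$ a \emph{Kummer pair}. The minimal resolution of $A/G$ is a K3 surface, denoted by $Km(A,G)$, or by $Km_n(A)$ if $G$ is the cyclic group $C_n$. By Fujiki \cite{Fu}, $G$ is one of $C_2$, $C_3$, $C_4$, $C_6$, the quaternion group $Q_8$, the binary dihedral group $Q_{12}$ and the binary tetrahedral group $T_{24}$. We reserve the name \emph{Kummer surface} for the surfaces $Km_2(B)$.

If $A$ is an Abelian surface, there is a unique K3 surface $X_A$ whose transcendental lattice is Hodge isometric to $T_A$. Morrison \cite{Mo}, extending the work of Shioda and Inose \cite{SI}, proves that $Km_2(A)$ is birational to the quotient of $X_A$ by an involution. One can ask the same question for the other six groups: is $Km(A,G)$ birational to $X/G$ for a K3 surface $X$ with $T_X\simeq T_A$?

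\"Onsiper and Sert\"oz \cite{OS} consider all seven groups, with a definition which does not include the isometry $T_X\simeq T_A$. Garbagnati and Prieto Monta\~nez \cite{GP} include it and settle the order 3: a projective K3 surface $X$ is part of such a structure if and only if $T_X$ embeds primitively in $U\oplus A_2$. They also show that there is no structure of order 6 if $T_A\simeq U\oplus\lat2$, and they leave open the characterization of the Abelian surfaces with a structure of order 4 or 6.

The order 4 was later studied in the thesis of Piroddi \cite{Pi}. The thesis of Rossi \cite{Ros} surveys the orders 2, 3, 4, reports on the order 6 and discusses a possible generalization. We have not been able to compare our statements in detail with these two theses. We therefore claim no priority for the 1-dimensional families of order 4, or for the idea of changing the definition in order 6.

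Our main result answers the question for every Kummer pair.

\begin{theorem}\label{main}
Let $(A,G)$ be a Kummer pair, $Y=Km(A,G)$ and $d=|\det T_A|$. If $A$ is projective, the following are equivalent:
\begin{itemize}
\item there are a K3 surface $X$ with $T_X\simeq T_A$ and a faithful action of $G$ on $X$ such that $X/G$ is birational to $Y$;
\item there is such an action on $X_A$, for which the two quotient maps induce a Hodge isometry $T_A\simeq T_{X_A}$;
\item the condition in the following table holds.
\end{itemize}
$$\begin{array}{|l|l|}\hline
G&\text{condition}\\ \hline
C_2,\ C_3&\text{always}\\ \hline
C_4&Y\text{ is a Kummer surface}\\ \hline
C_6&\rho(A)=4,\text{ and either }d\equiv 23 \bmod 24,\\
&\text{or }d\equiv 15\bmod 24\text{ and }\det T_Y=4d\\ \hline
Q_8\text{ with 2 fixed points}&d\equiv 8\text{ or }12\bmod 32\\ \hline
Q_8\text{ with 4 fixed points}&\text{never}\\ \hline
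Q_8\text{ without fixed points}&d\equiv 20\bmod 32\text{ and }Y\text{ is a Kummer surface}\\ \hline
Q_{12}&d\equiv 39\bmod 72\\ \hline
T_{24}&\text{never}\\ \hline
\end{array}$$
If $A$ is not projective, the first property holds if and only if $\rk T_A=3$ and one of the following holds:
\begin{itemize}
\item[(a)] $G=C_2$, $T_A(\half)$ is an even lattice, and either $T_A$ is degenerate or $\lambda\cup T_A=0$ in $H^3(A,\F_2)$ for some non zero $\lambda\in H^1(A,\F_2)$;
\item[(b)] $G=C_3$ and the bilinear form on $T_A/3T_A$ has rank 1.
\end{itemize}
\end{theorem}

The first line of the table is due to \cite{Mo} and \cite{GP}. The projective K3 surfaces which appear in these structures are described in Corollary \ref{cor:K3}.

We then allow the group acting on the K3 surface to differ from $G$. In the three examples of \cite{GP} the automorphisms of order 2 and 3 generate $\mathfrak S_3$, and in one of them the quotient by $\mathfrak S_3$ is identified with $Km_6(A)$. We prove that this is a general fact, and that nothing similar happens in order 4.

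\begin{theorem}\label{main2}
Let $(A,G)$ be a Kummer pair with $A$ projective.
\begin{enumerate}
\item If $G=C_3$ or $C_6$, then $\mathfrak S_3=\lat{\iota,\sigma}$, $\iota^2=\sigma^3=1$, acts on $X_A$ in such a way that $X_A/\iota$, $X_A/\sigma$ and $X_A/\mathfrak S_3$ are birational to $Km_2(A)$, $Km_3(A)$ and $Km_6(A)$ respectively.
\item If $G=C_4$, $\rho(A)=3$ and $Km_4(A)$ is not a Kummer surface, then $Km_4(A)$ is not birational to $X/H$ for any K3 surface $X$ with $T_X\simeq T_A$ and any finite group $H$.
\end{enumerate}
\end{theorem}

The non cyclic groups force $\rho(A)=4$. So for Abelian surfaces with $\rho(A)\leq3$ the two theorems decide when $Km(A,G)$ is birational to some finite quotient of $X_A$. We do not settle this last question when $\rho(A)=4$ and $G$ is $C_4$ or non cyclic.

In Section \ref{sec:main} we express the transcendental lattices of the two quotients as rescaled overlattices of $T_A$, and we compare these overlattices group by group. We rely on the classifications of Fujiki, Xiao and Hashimoto. The non projective case also needs a study of the branch curves. Sections \ref{sec:20} and \ref{sec:19} contain examples, which show that each line of the table not marked ``never'' occurs infinitely often.

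\section{The main theorems}\label{sec:main}

\subsection{Preliminaries}
For a lattice $L$ we denote by $L^*$ its dual and by $A_L=L^*/L$ its discriminant group, and we put $d(L)=|\det L|$, $L_\Q=L\otimes\Q$, $L_p=L\otimes\Z_p$. The lattice $L(m)$ is $L$ with the form multiplied by $m$, and $\lat{m_1,\dots,m_r}$ is a diagonal lattice. Root lattices are positive definite, $U$ has a basis $e,f$ with $e^2=f^2=0$, $ef=1$, and $\Lambda$ is the K3 lattice. If $L$ is even, $L/pL$ carries the quadratic form $x^2/2$.

The transcendental lattice $T_S$ of a K3 surface or torus $S$ is the smallest primitive sublattice of $H^2(S,\Z)$ whose complexification contains $H^{2,0}(S)$. We use two standard facts.
\begin{itemize}
\item[(F1)] If $Y$ is a Kummer surface, $T_Y(\half)$ is an even lattice. The converse holds for projective K3 surfaces with $\rk T_Y\leq 3$ \cite[Section 4]{Mo}.
\item[(F2)] A Hodge isometry between the transcendental lattices of projective K3 surfaces of Picard number at least 12 is induced, up to sign, by an isomorphism. This follows from \cite[Theorem 1.14.4]{Nforms} and the Torelli theorem.
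\end{itemize}

We also need the following well known local--global principle.

\begin{lemma}\label{lem:local}
Let $T,N$ be non degenerate lattices such that $T\otimes\R$ embeds in $N\otimes\R$ and $N$ is unique in its genus. Let $j_p:T_p\to N_p$ be a primitive embedding for each prime $p$, and let $P$ be a finite set of primes. Then there is a primitive embedding $T\to N$ which, for each $p\in P$, differs from $j_p$ by an isometry of $N_p$.
\end{lemma}
\begin{proof}
By Hasse--Minkowski we can assume $T\subset N_\Q$. Enlarge $P$ so that $T_p$ is a primitive sublattice of $N_p$ for $p\notin P$. For $p\in P$, Witt's theorem gives $g_p\in O(N\otimes\Q_p)$ such that $g_pj_p$ is the inclusion. The lattice with localizations $g_pN_p$ for $p\in P$ and $N_p$ otherwise contains $T$ as required. It is in the genus of $N$, hence isometric to $N$.
\end{proof}

An indefinite lattice of rank $r\geq3$ is unique in its genus unless $4^{[r/2]}d(N)$ is divisible by $k^{r(r-1)/2}$ for some non square $k\equiv0,1\bmod 4$ \cite[Chapter 15, Theorem 21]{CS}. So the lemma applies to $U(3)\oplus A_2(4)$ and to $A_3^*(4)\oplus\lat{-1,-1}$.

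Now let $S$ be a K3 surface or a torus and let $G$ be a finite group of symplectic automorphisms such that the minimal resolution $Y$ of $S/G$ is a K3 surface. Let $\pi:S\dashrightarrow Y$ be the quotient map. Let $K\subset H^2(Y,\Z)$ be spanned by the exceptional curves, $Y^\circ$ their complement and $h=|H_1(Y^\circ,\Z)|$. We put
$$I=H^2(S,\Z)^G,\qquad J=K^\perp,\qquad I^\sharp=\tfrac1{|G|}\pi^*J\subset I_\Q .$$
Computations of the following kind go back to Nikulin \cite{NSympl}; for tori see also \cite{Ba,We}.

\begin{lemma}\label{lem:quot}
The map $\pi^*/|G|$ gives Hodge isometries
$$J\simeq I^\sharp(|G|),\qquad T_Y\simeq \big((T_S)_\Q\cap I^\sharp\big)(|G|).$$
Moreover $I^*\subset I^\sharp\subset\frac1{|G|}I$ and
\begin{equation}\label{eq:index}
[I^\sharp:I^*]^2=\frac{|G|^{\rk I}\,h^2}{d(I)\,d(K)}.
\end{equation}
\end{lemma}
\begin{proof}
The group $G$ acts freely on the complement $S^\circ$ of a finite set, and $S^\circ/G=Y^\circ$. Removing a finite set does not change $H^2$ or $H_2$. So we have maps $\pi^*:J\to I$ and $\pi_*:H^2(S,\Z)\to J$ with $\pi^*\pi_*=\sum_{g\in G}g$. Since $J_\Q=H^2(S/G,\Q)$, the map $\pi^*:J_\Q\to I_\Q$ is an isomorphism of Hodge structures which multiplies the form by $|G|$. This gives the two isometries and $|G|I^\sharp\subset I$.

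The map $\pi^*\pi_*/|G|$ is the orthogonal projection on $I_\Q$. Its image is $I^*$, because $H^2(S,\Z)$ is unimodular, so $I^*\subset I^\sharp$. Finally $H_1(Y^\circ,\Z)$ is the cokernel of $H^2(Y,\Z)\to K^*$. Hence $K$ has index $h$ in its primitive closure and $d(J)=d(K)/h^2$. Taking determinants in $J\simeq I^\sharp(|G|)$ gives \eqref{eq:index}.
\end{proof}

\subsection{Generalized Kummer surfaces}
The Kummer pairs are classified in \cite[Proposition 3.5, Theorems 3.11 and 3.17]{Fu}; see \cite[Section 3.1]{Rou} for a summary and for the singularities of $A/G$. There are three types of actions of $Q_8$. We denote them by $Q_8$, $Q_8'$, $\hat Q_8$ according as the group fixes 2, 4 or no points.

\begin{proposition}\label{prop:tori}
The lattices of the Kummer pairs are the following.
$$\begin{array}{|c|c|c|c|c|}\hline
G&\text{singularities}&I&h&[I^\sharp:I^*]\\ \hline
C_2&16A_1&U^{\oplus3}&32&1\\
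C_3&9A_2&U\oplus A_2&27&1\\
C_4&4A_3+6A_1&U\oplus\lat{2,2}&16&1\\
C_6&A_5+4A_2+5A_1&U\oplus A_2&6&1\\
Q_8&2D_4+3A_3+2A_1&\lat{2,2,2}&8&1\\
Q_8'&4D_4+3A_1&A_3&16&4\\
\hat Q_8&6A_3+A_1&A_3&16&2\\
Q_{12}&D_5+3A_3+2A_2+A_1&A_2\oplus\lat2&4&1\\ \hline
\end{array}$$
For both types of actions of $T_{24}$ one has $I\simeq A_3$. For $Q_8'$ one has $J\simeq\lat{2,2,2}$. For $\hat Q_8$ there are orthonormal coordinates in which
\begin{equation}\label{eq:hat}
I=\{x\in\Z^3: x_1+x_2+x_3\text{ even}\},\qquad I^\sharp=\half\{x\in\Z^3:x_2+x_3\text{ even}\}.
\end{equation}
\end{proposition}
\begin{proof}
For $G=C_n$, $n>2$, the group $H_1(A,\Z)$ is free of rank 2 over $\Z[\zeta_n]$. So $A$, as a real torus with $G$-action, is a product $F_1\times F_2$. The groups $H^2(F_i,\Z)$ span a copy of $U$. The invariant part of $H^1(F_1,\Z)\otimes H^1(F_2,\Z)$ is $\Z[\zeta_n]$ with the form $\pm2|z|^2$. The sign is $+$, because $I\otimes\R$ contains a positive 3-space.

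For non cyclic $G$, by Fujiki's classification $H_1(A,\Z)$ is an order $\mathcal O$ in the quaternions $\mathbb H$, on which $G$ acts by left multiplication. It is the Lipschitz order for $Q_8$, the order $\Z[\zeta_3]\oplus\Z[\zeta_3]j$ for $Q_{12}$, and the Hurwitz order otherwise. The invariant alternating forms are $\mathrm{Re}(xc\bar y)$ with $c$ a pure quaternion. Such a form is integral if and only if $c$ is in the dual of $\mathcal O$ for $\mathrm{Re}(x\bar y)$, and its square is $2|c|^2\mathrm{vol}(\mathbb H/\mathcal O)$. This gives $I$.

If $G$ has a fixed point, then $\pi_1(Y^\circ)=H_1(A,\Z)\rtimes G$. So $h$ is $|G^{ab}|$ times the order of the group of coinvariants of $H_1(A,\Z)$. For $\hat Q_8$ the value $h=16$ is computed in \cite[Section 3.2]{Rou}. The last column follows from \eqref{eq:index}.

For $Q_8'$ the group $A_J$ has order 8, and it is 2-elementary because $A_K$ is. So $J(\half)$ is positive definite and unimodular of rank 3, i.e. it is $\Z^3$.

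For $\hat Q_8$ write $I$ as in \eqref{eq:hat}, so that $I^*=\Z^3\cup(\half+\Z)^3$. Then $I^\sharp=I^*+\Z z$ with $2z\in I^*$. Since $J$ is even, $8z^2\in 2\Z$, and this forces $2z\in\Z^3$. Modulo $I^*$ and a permutation of the coordinates, $z=(\half,0,0)$.
\end{proof}

\subsection{Symplectic groups on K3 surfaces}
For a finite symplectic group $H$ on a K3 surface we write $N,N^\sharp$ instead of $I,I^\sharp$. Here $h=|H^{ab}|$.

\begin{theorem}\label{thm:K3}
\begin{enumerate}
\item {\rm (See \cite[Section 4]{NSympl})} A finite group $H\subset O(\Lambda)$ comes from a symplectic action if and only if $(\Lambda^H)^\perp$ is negative definite and has no vectors of square $-2$. In this case $H$ acts on every marked K3 surface $X$ with $T_X\subset\Lambda^H$, after a change of the marking by reflections in $(-2)$-classes of $NS(X)$.
\item {\rm (See \cite[Table 2]{X}, \cite[Section 10]{Ha}, and \cite{GS} for Abelian groups)} For the groups below, the possible singularities of $X/H$ and invariant lattices are exactly the following.
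\end{enumerate}
$$\begin{array}{|c|c|c|}\hline
H&\text{singularities}&N\\ \hline
C_2&8A_1&U^{\oplus3}\oplus E_8(-2)\\
C_3&6A_2&U\oplus U(3)^{\oplus2}\oplus A_2(-1)^{\oplus2}\\
C_4&4A_3+2A_1&U\oplus\lat{-2,-2}\oplus U(4)^{\oplus2}\\
C_2^2&12A_1&U\oplus U(2)^{\oplus2}\oplus D_4(-2)\\
C_6&2A_5+2A_2+2A_1&U\oplus U(6)^{\oplus2}\\
\mathfrak S_3&3A_2+8A_1&U(3)\oplus A_2(2)\oplus A_2(-1)^{\oplus2}\\
Q_8&2D_4+3A_3&A_3^*(8)\oplus\lat{-2,-2}\\
Q_8&4D_4+A_1&\lat{4,4,4,-4,-4}\\
Q_{12}&2D_5+2A_3+A_2&U(3)\oplus A_2(4)\\ \hline
\end{array}$$
For $T_{24}$ the lattice $N$ is $\lat2\oplus A_2(8)$ or $\lat4\oplus A_2(4)$. For $C_2^3$, $C_2\times C_4$ and $C_8$ it is respectively $U(2)^{\oplus3}\oplus\lat{-4,-4}$, $U(2)\oplus\lat{4,4,-4,-4}$ and $U(8)\oplus\lat{2,4}$.
\end{theorem}

\begin{lemma}\label{lem:sharp}
In the table of Theorem \ref{thm:K3} one has $N^\sharp=N^*$, except for $H=C_2^2$. In that case $N^\sharp=N^*+\Z\frac{e+f}2$, where $e,f$ is the basis of the summand $U$.
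\end{lemma}
\begin{proof}
Formula \eqref{eq:index} gives index 2 for $C_2^2$ and index 1 in all the other lines. For $C_2^2$, then, $J$ is the overlattice of $N^*(4)\simeq U(4)\oplus U(2)^{\oplus2}\oplus D_4(-1)$ defined by an isotropic element $g$ of order 2. The group $A_J=g^\perp/g$ is 2-elementary, because $A_K$ is. So $2g^\perp\subset\lat g$. Since $2g^\perp$ is a non zero subgroup of $A_{U(4)}$, the element $g$ is $e/2$, $f/2$ or $(e+f)/2$. In the first two cases the discriminant quadratic form of $J$ takes only integer values.

The 12 exceptional curves form three sets of four, one for each involution. The primitive closure of $K$ is obtained by adding the half sums of the curves in any two of these sets. The half sum of three curves, one from each set, lies in its dual and has square $-3/2$. Hence $g=(e+f)/2$.
\end{proof}

\subsection{Shioda--Inose structures on projective surfaces}

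\subsubsection{The definitions}
\begin{definition}
A generalized Shioda--Inose structure is a quadruple $(A,G,X,H)$ such that:
\begin{enumerate}
\item $(A,G)$ is a Kummer pair;
\item $H\simeq G$ is a group of symplectic automorphisms of a K3 surface $X$;
\item the minimal resolution of $X/H$ is isomorphic to $Km(A,G)$;
\item the lattices $T_A$ and $T_X$ are isometric.
\end{enumerate}
It is \emph{strict} if the isomorphism in $(3)$ can be chosen so that $\pi_X^*(\pi_A^*)^{-1}$ maps $T_A$ onto $T_X$, where $\pi_A$ and $\pi_X$ are the quotient maps.
\end{definition}

For cyclic groups this is the definition of \cite{GP}, and the strict version corresponds to the one of \cite{Mo}. We say briefly that $(A,G)$ \emph{has a structure}. In the rest of the paper we write
$$Y=Km(A,G),\quad T=T_A,\quad d=d(T),\quad T'=T_\Q\cap I^\sharp,\quad E'=T'/T.$$
Thus $T_Y\simeq T'(|G|)$. Given a primitive embedding $T\subset N$, we put
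$$T''=T_\Q\cap N^\sharp,\qquad E''=T''/T.$$
If $I^\sharp=I^*$, then $E'$ is a subgroup of both $A_I$ and $A_T$, and similarly for $E''$. Until Section \ref{subsec:nonproj}, the torus $A$ is projective.

\begin{proposition}\label{prop:crit}
\begin{enumerate}
\item If $(A,G)$ has a structure, then $T$ has a primitive embedding in an invariant lattice $N$ of $G$ such that $T''$ is isometric to $T'$. In particular $|E'|=|E''|$.
\item Let $H\subset O(\Lambda)$ be as in Theorem \ref{thm:K3}$(1)$, with $|H|=|G|$ and $N^\sharp=N^*$. Suppose that $T$ has a primitive embedding in $N$ with $T''=T'$ inside $T_\Q$. Then $H$ acts on $X_A$, the minimal resolution of $X_A/H$ is isomorphic to $Y$, and the quotient maps identify $T_A$ with $T_{X_A}$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1)$ Use $T\simeq T_X\subset N$ and apply Lemma \ref{lem:quot} to both quotients.

$(2)$ By the surjectivity of the period map, the period of $A$ defines a marked K3 surface with transcendental lattice $T\subset N\subset\Lambda$. This surface is $X_A$. By Theorem \ref{thm:K3}, $H$ acts on it after a change of marking which is the identity on $T$. By Lemma \ref{lem:quot} the transcendental lattice of the resolved quotient is $T''(|H|)=T'(|G|)$, with the Hodge structure of $T$. We conclude by (F2).
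\end{proof}

\subsubsection{The cases of order 2 and 3, and the group $\mathfrak S_3$}
For $G=C_2$ the lattice $I$ is an orthogonal summand of $N$, and Proposition \ref{prop:crit} gives Morrison's theorem. The next proof also gives a strict structure for every pair $(A,C_3)$.

\begin{proof}[Proof of Theorem \ref{main2}$(1)$]
Here $I=U\oplus A_2$. We use the model of $\Lambda$ and the isometry $\sigma$ found in \cite{GP1}. Let $\alpha\in I^*$ and $v\in E_6(-1)^*$ generate the discriminant groups. Then $\Lambda$ is generated by $I\oplus E_6(-1)^{\oplus3}$ together with
$$x=(0,v,v,v),\qquad y=(\alpha,v,-v,0).$$
Let $\delta$ be the involution of the Dynkin diagram of $E_6$, which acts as $-1$ on the discriminant group. Put
$$\sigma(u,z_1,z_2,z_3)=(u,z_3,z_1,z_2),\qquad \iota(u,z_1,z_2,z_3)=(u,\delta z_2,\delta z_1,\delta z_3).$$
Modulo $I\oplus E_6(-1)^{\oplus3}$ we have $\sigma x=x$, $\sigma y=y-x$, $\iota x=-x$, $\iota y=y$. So $\sigma,\iota\in O(\Lambda)$, and they generate $\mathfrak S_3$.

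The lattice $(\Lambda^{\mathfrak S_3})^\perp$ lies in $I^\perp=E_6(-1)^{\oplus3}+\Z x$, which is negative definite. The vectors of $I^\perp$ outside $E_6(-1)^{\oplus3}$ have square at most $-4$. No root of $E_6(-1)^{\oplus3}$ is orthogonal to the invariant vector $(0,w,w,w)$, where $w$ is the sum of the positive roots. So Theorem \ref{thm:K3}$(1)$ applies, and the embedding $T\subset I\subset\Lambda$ gives an action of $\mathfrak S_3$ on $X_A$. It remains to check that $T''=T'$ for each of the three groups.

Let $H=\lat\sigma$ or $\mathfrak S_3$. An invariant vector has the form $(u,z,z,z)$ with $z\in E_6(-1)^*$. Since $(0,z,z,z)\in\Lambda$, we have $u\in I$. So $I$ is an orthogonal summand of $N$ and $T''=T_\Q\cap I^*$. This is the lattice $T'$ of both $(A,C_3)$ and $(A,C_6)$.

For $H=\lat\iota$ we have $2N^*\subset N$. Hence $I_\Q\cap N^*\subset I^*\cap\half I=I$ and $T''=T$. This is the lattice $T'$ of $(A,C_2)$.
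\end{proof}

\subsubsection{The case of order 4}
Let $e,f,a,b$ be the basis of $I=U\oplus\lat{2,2}$ and put $c=(a+b)/2$. The group $E'$ is isomorphic to the kernel of the projection $T/2T\to U/2U$. By (F1), $Y$ is a Kummer surface if and only if all the vectors of $T'$ have integer square, i.e. if and only if $E'\subset\lat c\subset A_I$. For $k\geq0$ let
$$\Theta_k=\begin{pmatrix}2&0&1\\0&2&1\\1&1&-2k\end{pmatrix}.$$
This lattice has signature $(2,1)$. Its discriminant group has order $8k+4$, and it is cyclic because the matrix has a $2\times2$ minor equal to $-1$.

\begin{lemma}\label{lem:obstr4}
If $Y$ is not a Kummer surface, no primitive embedding of $T$ in $N=U\oplus\lat{-2,-2}\oplus U(4)^{\oplus2}$ satisfies $T''_2\simeq T'_2$.
\end{lemma}
\begin{proof}
Suppose that one does. The groups $E',E''$ are 2-groups, so $|E''|=|E'|\leq4$. Since $E'$ contains $a/2$ or $b/2$, the lattice $T'$ has a vector of square $\half$ modulo 2. The elements of $A_N$ of order at most 2 have square $0$, $-\half$ or $-1$ modulo 2. So $E''\simeq\Z/4\Z$ and $E'=A_I$. Then $T'/(T'\cap T'^*)\simeq(\Z/2\Z)^2$, because the form on $A_I$ is non degenerate. But $T''/(T''\cap T''^*)$ is a quotient of $E''$, hence cyclic. This contradicts $T''_2\simeq T'_2$.
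\end{proof}

\begin{theorem}\label{thm:4}
A pair $(A,C_4)$ has a structure if and only if $Y$ is a Kummer surface. In this case it has a strict one, and $T$ embeds primitively in some $\Theta_k$.
\end{theorem}
\begin{proof}
The condition is necessary by Lemma \ref{lem:obstr4}. Assume $E'\subset\lat c$. Then $c$ has integer product with $T'$. Since $T'$ is primitive in $I^*$, there is $u\in I$ such that $c-u$ is orthogonal to $T$. So $\ell=2(c-u)$ lies in $T^\perp\subset I$, and $\ell\equiv a+b \bmod 2I$. The lattice $T^\perp$ contains positive vectors. After adding a large even multiple of one of them and dividing by an odd integer, we can assume that $\ell$ is primitive and $\ell^2>0$. The congruence gives $\ell^2=8k+4$ with $k\geq 0$.

Glue $I$ to $\lat{-2,-2}$, with basis $a',b'$, by adding $(a+a')/2$ and $(b+b')/2$. The result is even and unimodular. In it, the orthogonal complement of $\ell^\perp\cap I$ has basis $a',b',(\ell+a'+b')/2$, so it is $\Theta_k(-1)$. Thus $\ell^\perp\cap I$ has the signature and the discriminant form of $\Theta_k$. By \cite[Corollary 1.13.3]{Nforms} it is isometric to $\Theta_k$.

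The equality $T''=T'$ passes to primitive sublattices, so we can assume $T=\ell^\perp\cap I\simeq\Theta_k$. Then $E'\neq0$, since $T$ has rank 3, and $E'$ is orthogonal to $\ell/2\equiv c$. So $E'=\lat c$, and it is the only subgroup of order 2 of $A_T$. It suffices to find a primitive embedding $\Theta_k\subset N$ with $|E''|=2$.

Let $e,f,a',b',e_1,f_1,e_2,f_2$ be the basis of $N$, with $e_if_i=4$. The polynomial $2m^2+m$ takes every value modulo 4, so there are integers $m,j$ with $2m^2+m-k=4j$. The vectors
\begin{align*}
t_1&=e+f,\qquad t_2=e-f+a'+b'+e_1+f_1,\\
t_3&=-me+(m+1)f+ma'+e_2+jf_2
\end{align*}
have Gram matrix $\Theta_k$ and span a primitive sublattice. Suppose $\sum s_it_i\in N^*$. The coefficients of $b'$ and $a'$ give $2s_2\in\Z$ and $2ms_3\in\Z$. The coefficient $s_1+s_2-ms_3$ of $e$ is an integer, so $2s_1\in\Z$. The sum $2s_1+s_3$ of the coefficients of $e$ and $f$ is an integer, so $s_3\in\Z$ and then $s_1+s_2\in\Z$. Therefore $E''$ is generated by $(t_1+t_2)/2$, which does lie in $N^*$.
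\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}$(2)$]
Now $T$ has rank 3, so $|E'|$ is 2 or 4. Since $Y$ is not a Kummer surface, $T$ contains a vector congruent to $a$ or $b$ modulo $2I$, and its square is 2 modulo 4. If $|E'|=2$, then $T$ surjects on $U/2U$ and has a rank 2 sublattice of odd determinant. If $|E'|=4$, the image of $T$ in $U/2U$ is a line, so all the products in $T$ are even. In this case two vectors of $T$ congruent to $a$ and $b$ span a lattice of determinant 4 modulo 8.

Suppose that $X/H$ is birational to $Y$ and $T_X\simeq T$. Then $H$ is symplectic. In the invariant lattices of $C_2^3$ and $C_2\times C_4$ all squares are divisible by 4. In that of $C_8$ all rank 2 sublattices have determinant divisible by 8. So $H$ has no Abelian subgroup of order 8, and hence no subgroup of order 16.

By Lemma \ref{lem:quot}, $4^3/|E'|^2=d(T_Y)/d=|H|^3/|E''|^2$, so $|H|$ is a square. Therefore a Sylow 2-subgroup $P$ of $H$ has order 1 or 4 and index $m^2$ with $m$ odd.

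Let $Z$ be the minimal resolution of $X/P$. The map $Z\dashrightarrow Y$ has degree $m^2$. Pull back followed by push forward is multiplication by $m^2$, so $T_Y(m^2)$ has odd index in $T_Z$. Hence $T_Z\otimes\Z_2\simeq T_Y\otimes\Z_2$. This excludes $P=1$, because $d(T_Y)/d$ is 4 or 16. It excludes $P=C_4$ by Lemma \ref{lem:obstr4}.

Let $P=C_2^2$, and let now $N$ and $E''$ refer to $P$, so that $|E''|=|E'|$. By Lemma \ref{lem:sharp}, $t/2\in T''$ for each $t\in T$ whose component in $U\subset N$ is congruent to $0$ or $e+f$ modulo 2. So $|E''|\geq4$, hence $|E'|=4$ and all the products in $T$ are even. The image of $T\subset N$ in $U/2U$ then has dimension at most 1. It contains $e+f$, because $T$ has a vector of square 2 modulo 4. Thus $\half T\subset T''$ and $|E''|\geq8$, a contradiction.
\end{proof}

\subsubsection{The case of order 6}
Let $T$ be even and positive definite of rank 2. Then $T/2T\simeq U/2U$ as quadratic spaces if and only if $d\equiv7\bmod8$, and $T/3T\simeq U/3U$ if and only if $d\equiv2\bmod3$. We also note that
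\begin{equation}\label{eq:UU}
(x,y)\mapsto xe_1+(\alpha x+\beta y)f_1+ye_2+\gamma yf_2
\end{equation}
embeds the lattice with form $2(\alpha x^2+\beta xy+\gamma y^2)$ primitively in $U^{\oplus2}$, over $\Z$ or $\Z_p$.

\begin{theorem}\label{thm:6}
A pair $(A,C_6)$ has a structure if and only if $\rho(A)=4$ and either $d\equiv23\bmod24$, or $d\equiv15\bmod24$ and $d(T_Y)=4d$. In this case it has a strict one.
\end{theorem}
\begin{proof}
Here $E'\subset A_I\simeq\Z/3\Z$. Let $T\subset N=U\oplus U(6)^{\oplus2}$ be primitive and let $\varphi:T\to U$ be the projection. Then
\begin{equation}\label{eq:phi}
t^2/2\equiv\varphi(t)^2/2\bmod 6\ \text{ for } t\in T,\qquad T''=\{t\in\tfrac16T:\varphi(t)\in U\}.
\end{equation}
If there is a structure, $|E''|=|E'|$ is odd. So $\varphi$ is injective modulo 2, $T$ has rank 2 and $d\equiv7\bmod8$. If $E'=0$, then $\varphi$ is also injective modulo 3, and $d\equiv2\bmod3$. If $E'\neq0$, then $3\mid d$ and $d(T_Y)=36d/|E'|^2=4d$.

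Conversely, assume the condition. We choose a linear map $\varphi:T\to U$ by prescribing it modulo 2 and modulo 3. Modulo 2 we take an isomorphism of quadratic spaces. If $d\equiv23\bmod24$, then $E'=0$, and we do the same modulo 3. Otherwise $T'=T+\Z v/3$, where $v$ is a non zero element of the radical of $T/3T$. The quadratic form on $T/3T$ is then $\epsilon\mu^2$, where $\epsilon\in\F_3$ and $\mu$ is a linear form with kernel $\lat v$. We take $\varphi(t)=\mu(t)(e+\epsilon f)$ modulo 3.

In both cases $t^2/2-\varphi(t)^2/2$ is 6 times an integral quadratic form. Adding to $\varphi$ the corresponding map \eqref{eq:UU} to $U(6)^{\oplus 2}$, we obtain a primitive embedding $T\subset N$. By \eqref{eq:phi} it satisfies $T''=T'$.
\end{proof}

\subsubsection{The case of the non cyclic groups}
Now $I$ is positive definite of rank 3, so $T$ has rank 2.

\begin{theorem}\label{thm:12}
A pair $(A,Q_{12})$ has a structure if and only if $d\equiv39\bmod72$. In this case it has a strict one.
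\end{theorem}
\begin{proof}
We have $I=A_2\oplus\lat2$, $E'\subset A_I\simeq\Z/6\Z$ and $N=U(3)\oplus A_2(4)$. The 3-part of $E'$ is isomorphic to the intersection of $T/3T$ with the radical of $I/3I$, and similarly for $E''$ and $N$. The radical of $I/3I$ is a line, and any $v\in I$ which spans it has $v^2\equiv6\bmod9$. The quotient of $N/3N$ by its radical is $\lat2$.

Suppose that there is a structure. If $|E'|$ is even, $T'$ has a vector of square $\half$ modulo 2, and the 2-part of $E''$ has order 2. This is impossible, because the elements of order 2 of $A_N$ have integer square. So $|E''|$ is odd, $T/2T\to U(3)/2U(3)$ is an isomorphism of quadratic spaces, and $d\equiv7\bmod 8$.

The plane $T/3T$ meets the radical of $N/3N$, which has codimension 1. So $|E'|=|E''|=3$. The embedding in $I$ gives a vector $v\in T$ as above, and the embedding in $N$ gives $u\in T$ with $u^2\equiv2\bmod3$. They form a basis of $T_3$ and $uv\in3\Z$. Hence $d\equiv3\bmod9$, and so $d\equiv39\bmod72$.

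Conversely let $d\equiv39\bmod72$. Then $T_2\simeq U(3)\otimes\Z_2$. The space $T/3T$ is degenerate, so it contains the radical of $I/3I$. Hence $E'$ is the subgroup of order 3 of $A_T$, and $T_3\simeq\lat{m,6}$ for a unit $m$. Since $d\equiv3\bmod9$, we have $m\equiv2\bmod3$, so $T_3\simeq A_2(4)\otimes\Z_3$. Thus $T_2$ and $T_3$ are orthogonal summands of $N_2$ and $N_3$. For $p>3$ the lattices $I_p$ and $N_p$ are unimodular of ranks 3 and 4, so $I_p$ is a summand of $N_p$. Lemma \ref{lem:local} gives a primitive embedding $T\subset N$ with $|E''|=3$, hence with $T''=T'$.
\end{proof}

For the remaining groups we use the plane sections of the standard lattice $\Z^3$.

\begin{lemma}\label{lem:S}
Let $\ell\in\Z^3$ be primitive, $n=\ell^2$ and $S=\ell^\perp$. Then $d(S)=n$ and $n\not\equiv0,4,7\bmod8$. The lattice $S$ is even if and only if $n\equiv3\bmod8$, and then $S_2\simeq A_2\otimes\Z_2$. If $n\equiv1,2,5\bmod8$, then $S_2\simeq\lat{1,n}$. If $n\equiv1,5,6\bmod8$, then $S$ has a vector of square 5 modulo 8.
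\end{lemma}
\begin{proof}
The first assertion is standard. The lattice $S$ is even exactly when $\ell\equiv(1,1,1)\bmod2$, and $S_2$ is then even and unimodular of determinant 3. Otherwise $S_2\simeq\lat{u,un}$ for a unit $u$. Modulo 8, this lattice represents $u$ and $u+4$ if $n$ is odd, and $u$ and $(n+1)u$ if $n$ is even. It does not represent 7. So these two values are $\{1,5\}$ for $n\equiv1,5$, they are $\{1,3\}$ for $n\equiv2$, and they are $\{3,5\}$ for $n\equiv6$.
\end{proof}

If $I=\lat{2,2,2}$, then $T=S(2)$ for such a lattice $S$, and $d=4n$. If $I=A_3\subset\Z^3$, then $T$ is the sublattice of the vectors of even square in such a lattice $S$. In this case $d=n$ if $S$ is even, and $d=4n$ otherwise. In all cases
\begin{equation}\label{eq:16}
16\nmid d.
\end{equation}

\begin{theorem}\label{thm:8}
The pairs of type $Q_8'$ or $T_{24}$ have no structure. A pair of type $Q_8$ has one if and only if $d\equiv8,12\bmod32$. A pair of type $\hat Q_8$ has one if and only if $d\equiv20\bmod32$ and $Y$ is a Kummer surface. When a structure exists, a strict one exists.
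\end{theorem}
\begin{proof}
Every rank 2 sublattice of $\lat2\oplus A_2(8)$, $\lat4\oplus A_2(4)$ or $\lat{4,4,4,-4,-4}$ has determinant divisible by 16. By \eqref{eq:16} this excludes $T_{24}$. For the quaternion group it leaves only $N=M(2)$ with $M=A_3^*(4)\oplus\lat{-1,-1}$.

Over $\Z_2$ we have $A_3^*(4)\simeq\lat3\oplus A_2(4/3)$, $A_2(3)\simeq A_2$ and $\lat{-1,-1}\simeq\lat{3,3}$. So
$$M_2\simeq\lat{3,3,3}\oplus A_2(4).$$
Put $R=T(\half)$. We obtain two consequences.
\begin{itemize}
\item[(i)] If $T\subset N$, then $R$ is integral and has no vector of square 5 modulo 8. Indeed a sum of three squares is never 7 modulo 8.
\item[(ii)] If $T'=\half T$ and $R_2\simeq S_2(3)$, there is a strict structure. Indeed $R_2$ embeds primitively in the summand $\lat{3,3,3}$. For odd $p$, the unimodular lattice $M_p$ of rank 5 contains $U^{\oplus2}$, so it contains $R_p$ primitively by \eqref{eq:UU}. Lemma \ref{lem:local} gives a primitive embedding $T\subset N$, and $T''=\half T$ because $A_N$ is a 2-group.
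\end{itemize}

\emph{Type $Q_8$.} Here $R=S$ and $T'=\half T$. By (i) and Lemma \ref{lem:S}, a structure requires $n\equiv2,3\bmod8$. In these cases $S_2(3)\simeq S_2$. This is clear for $n\equiv 3$, and for $n\equiv2$ it holds because $\lat{3,3n}$ represents $3+3n\equiv1\bmod8$. We conclude by (ii).

\emph{Types $Q_8'$ and $\hat Q_8$.} Suppose that there is a structure. By (i), $d$ is even, so $S$ is odd and the 2-part of $d$ is 4 or 8. We have $\half T\subset T''\subset T^*$, and $E''$ is a 2-group. If $T''\neq\half T$, then $T_2^*=T_2''\subset N_2^*$. So $T_2$ is an orthogonal summand of $N_2$, with discriminant group $\Z/2\Z\times\Z/4\Z$. This is impossible, since $A_N\simeq(\Z/2\Z)^3\times(\Z/8\Z)^2$. Therefore $T''=\half T$ and
$$T_Y\simeq T(2).$$
In particular $Y$ is a Kummer surface and $16\mid d(T_Y)$. For $Q_8'$ the lattice $T_Y$ is primitive in $\lat{2,2,2}$, so $16\nmid d(T_Y)$ by Lemma \ref{lem:S}. This excludes $Q_8'$.

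It remains to consider type $\hat Q_8$ with $S$ odd and $Y$ a Kummer surface; both hold also under the condition in the statement. By \eqref{eq:hat}, $T'=\half S'$ and $T_Y\simeq S'(2)$, where $S'=\{x\in S:x_2+x_3\text{ even}\}$. By (F1), $S'$ is even, so $S'=T$ and $T'=\half T$. It follows that $x_1$ is even on $S$. Hence $\ell\equiv(1,0,0)\bmod2$ and $n\equiv1\bmod4$.

Since $S_2\simeq\lat{1,n}$, the lattice $R_2$ is unimodular of determinant $n$ and represents the unit $u=(n+1)/2$. So it represents both $u$ and $u+4$ modulo 8. If $n\equiv1\bmod8$, it represents 5, and there is no structure by (i). If $n\equiv5\bmod8$, i.e. $d\equiv20\bmod32$, it represents 3. Then $R_2\simeq\lat{3,3n}\simeq S_2(3)$, and (ii) applies.
\end{proof}

This proves Theorem \ref{main} for Abelian surfaces. Since $T_Y\simeq T'(|G|)$, by (F1) the conditions in its table depend only on the embedding $T\subset I$. So they also describe the K3 surfaces involved.

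\begin{corollary}\label{cor:K3}
A projective K3 surface $X$ is part of a structure with group $G$ if and only if $T_X$ has a primitive embedding in a lattice $I$ of $G$ which satisfies the condition in Theorem \ref{main}. For $G=C_4$ this means that $T_X$ embeds primitively in some $\Theta_k$. For $G=C_6,Q_8,Q_{12}$ it implies $\rho(X)=20$.
\end{corollary}
\begin{proof}
The condition is clearly necessary. Given such an embedding, the period of $X$ becomes a $G$-invariant constant 2-form $\omega$ on the real torus, with $\omega^2=0$ and $\omega\bar\omega>0$. It is the holomorphic 2-form of a complex structure, which is preserved by $G$. We obtain a pair $(A,G)$ with a strict structure, and $X\simeq X_A$ by (F2). For $C_4$ use Theorem \ref{thm:4} and its proof, noting that every $k$ occurs, with $\ell=2(e+kf)+a+b$.
\end{proof}

\subsection{Shioda--Inose structures on non projective surfaces}\label{subsec:nonproj}
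Let $A$ be non projective. Then $\rk T\geq3$, since otherwise $NS(A)$ would be hyperbolic. The lattice $T$ may be degenerate. Its radical then has rank 1, because $T\otimes\R$ contains a positive plane.

\begin{lemma}
If $(A,G)$ has a structure, then $G=C_n$ with $n\leq4$.
\end{lemma}
\begin{proof}
The lattice $T$ embeds primitively in $N$. For $C_6$, the quadratic form on $T/2T$ is then a product of two linear forms, so it vanishes on a plane. But the quadratic form of $U\oplus A_2$ modulo 2 vanishes on no plane.

For non cyclic $G$ we have $T=I$. The lattice $A_3$ has odd products, unlike the lattices $N$ of $Q_8$ and $T_{24}$. The lattice $\lat{2,2,2}$ represents 10, unlike the two lattices $N$ of $Q_8$, by (i) above. The bilinear form of $A_2\oplus\lat2$ has rank 2 modulo 3, while that of $U(3)\oplus A_2(4)$ has rank 1.
\end{proof}

\begin{lemma}\label{lem:branch}
Let $(A,C_n,X,H)$ be a structure with $n\leq4$. The exceptional divisor $\Delta$ of $Y\to X/H$ is contained in the exceptional divisor of $Y\to A/C_n$.
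\end{lemma}
\begin{proof}
The connected components of $\Delta$ are chains of type $A_{k-1}$ with $k\mid n$. The cover of $Y$ given by $X$ is unramified outside $\Delta$ and has non trivial monodromy around each curve of $\Delta$. Since $\C$ is simply connected, we get:
\begin{itemize}
\item[$(*)$] a smooth rational curve not in $\Delta$ cannot meet $\Delta$ transversally in exactly one point.
\end{itemize}
Either $A$ has no curves, and there is nothing to prove, or its curves are the translates of one elliptic curve. A translate with trivial stabilizer gives an elliptic curve on $Y$. A translate with stabilizer of order 2, 3 or 4 gives a rational curve $C$, which meets exceptional chains of type $4A_1$, $3A_2$ or $2A_3+A_1$ respectively. Each chain meets $C$ at one end and meets no other curve of $Y$.

Suppose $C\subset\Delta$. Since $C$ has at most two neighbours in $\Delta$, one of these chains $D_1,\dots,D_r$ has $D_1C=1$ and $D_1\not\subset\Delta$. By $(*)$, $r\geq2$ and $D_2\subset\Delta$. If $r=3$, then also $D_3\subset\Delta$, again by $(*)$. So $r=n-1$, and $D_2,\dots,D_r$ form a connected component of $\Delta$ of type $A_{n-2}$, with $n=3$ or $4$. This is impossible, since $n-1$ does not divide $n$.
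\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\Gamma=H_1(A,\Z)\rtimes C_n=\pi_1(Y^\circ)$. By Lemma \ref{lem:branch}, in any structure $X$ is the minimal resolution of $\C^2/\Gamma'$, where $\Gamma'$ is a normal subgroup with $\Gamma/\Gamma'\simeq C_n$. As $X$ is a K3 surface, $\Gamma'$ does not consist of translations.

\emph{Order 4.} The four chains $A_3$ of $\Delta$ are the four chains $A_3$ over $A/C_4$. So every point stabilizer of order 4 in $\Gamma$ injects in $\Gamma/\Gamma'$. Every element of $\Gamma$ with linear part of order 4 generates such a stabilizer. Hence the linear part of $\Gamma'$ is $\{\pm1\}$ and $X$ is a Kummer surface. By (F1) the quadratic form vanishes on $T/2T$. But the form $x_1x_2+(x_3+x_4)^2$ on $I/2I$ vanishes on no subspace of dimension 3. So there is no structure.

\emph{Prime order $p$.} The translations in $\Gamma'$ form the kernel of a non zero invariant class $\lambda\in H^1(A,\F_p)$. So $X=Km_p(B)$ with $B=\C^2/\ker\lambda$. Conversely, for each such $\lambda$ the subgroup $\ker\lambda\rtimes C_p$ is normal of index $p$ in $\Gamma$. So $Km_p(B)$ has a symplectic automorphism of order $p$ with resolved quotient $Y$. It remains to decide when $T_X\simeq T$.

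Identify $H^2(B,\Q)$ with $H^2(A,\Q)$ by pull back. The form of $B$ is then $p$ times the form of $A$. Let $M_\lambda\subset I_\Q$ be the dual of $H^2(B,\Z)^{C_p}$ for the form of $A$. By Lemma \ref{lem:quot} and Proposition \ref{prop:tori},
$$T_X\simeq T_\Q\cap M_\lambda,\quad\text{with the form of }A.$$
We will see that $M_\lambda\subset I$. Comparing determinants, a non degenerate $T$ is isometric to $T_X$ if and only if $T\subset M_\lambda$. If $T$ has radical $\Z\ell$, we compare the determinants modulo the radicals, and the condition becomes $(T\cap M_\lambda)+\Z\ell=T$.

\emph{Order 2.} Choose a basis $x_1,\dots,x_4$ of $H^1(A,\Z)$ with $x_1\equiv\lambda$. Then $x_1/2,x_2,x_3,x_4$ is a basis of $H^1(B,\Z)$, and $M_\lambda=\{t\in I:\lambda\cup t=0\}$. This is the preimage of $W_\lambda=\lambda\cup H^1(A,\F_2)$, a 3-dimensional subspace of $I/2I$ on which the quadratic form vanishes. For non degenerate $T$ the condition is $T/2T=W_\lambda$, which is (a).

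For degenerate $T$ the condition implies that the quadratic form vanishes on $T/2T$. So $T(\half)$ is even and $\rk T=3$. Conversely, if this holds, choose a complement of $\ell$ in $T/2T$. It is spanned by two decomposable 2-forms with zero product. They have a common factor $\lambda$, and $(T\cap M_\lambda)+\Z\ell=T$.

\emph{Order 3.} There are four choices of $\pm\lambda$. We can choose a $\Z[\zeta_3]$-basis of $H_1(A,\Z)$ in which $\ker\lambda=\Z[\zeta_3]\oplus\sqrt{-3}\,\Z[\zeta_3]$. As in the proof of Proposition \ref{prop:tori}, it gives $I=\Z e\oplus\Z f\oplus A_2$, and
$$H^2(B,\Z)^{C_3}=\Z e\oplus\Z\tfrac f3\oplus A_2^*,\qquad M_\lambda=\{t\in I:tf\equiv0\bmod3\}.$$
So $M_\lambda/3I$ is a hyperplane of $I/3I$ on which the form has rank 1. There are exactly four such hyperplanes. They contain the radical and correspond to the tangent lines of the conic defined by the form modulo its radical. Two independent classes $\lambda$ can be taken as the two coordinates, and then they give the distinct hyperplanes $f^\perp$ and $e^\perp$. Hence all four hyperplanes occur. So $T\subset M_\lambda$ for some $\lambda$ if and only if (b) holds.

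Finally, a degenerate $T$ is $\ell^\perp$ for a primitive isotropic $\ell\in I$. The vector $\ell$ is not in the radical of $I/3I$, because $\ell^2\not\equiv6\bmod9$. So $T/3T$ is one of the four hyperplanes. In this case (b) holds and a structure exists.
\end{proof}

Both (a) and (b) occur. For (a), take a very general period in the lattice $\lat{4,4,4}$ spanned by $x_1x_2+2x_3x_4$, $x_1x_3-2x_2x_4$, $x_1x_4+2x_2x_3$. For (b), take a very general period in $\Z(3e+f)\oplus A_2$.

\section{Examples with Picard number 20}\label{sec:20}
By Corollary \ref{cor:K3}, to give an example it suffices to give a primitive positive definite $T\subset I$ of rank 2 which satisfies the condition. Let $a_1,a_2$ be a basis of roots of $A_2$ with $a_1a_2=-1$. In each of the following series $d$ is unbounded.

For $C_6$, let $T$ be spanned by $a_1+e+mf$ and $a_2+e+mf$, with $m>0$ odd. Then $d=12m+3\equiv15\bmod24$. Since $(a_1-a_2)/3\in T'$, we have $d(T_Y)=4d$. The vectors $a_1$ and $a_2+e+(6m-1)f$, with $m>0$, give $d=24m-1$.

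For $Q_8$, take $\ell=(1,2m+1,0)$ in Lemma \ref{lem:S}, so that $d\equiv8\bmod32$. For $\hat Q_8$, take $\ell=(1,4m+2,0)$ in the coordinates \eqref{eq:hat}. Then $d\equiv20\bmod32$ and $T_Y\simeq T(2)$.

For $Q_{12}$, let $a$ generate the summand $\lat2$, and let $T$ be spanned by $a_1+a_2$ and $ma_1-3a$, with $m$ prime to 6. Then $d=3m^2+36\equiv39\bmod72$.

The first members are the following, where $[p,q,r]$ is the matrix $\left(\begin{smallmatrix}p&q\\q&r\end{smallmatrix}\right)$.
$$\begin{array}{|c|c|c|c|}\hline
G&d&T_A\simeq T_X&T_{Km(A,G)}\\ \hline
C_6&15&[4,1,4]&[4,2,16]\\
C_6&23&[2,1,12]&[12,6,72]\\
Q_8&8&[2,0,4]&[4,0,8]\\
\hat Q_8&20&[4,2,6]&[8,4,12]\\
Q_{12}&39&[2,1,20]&[24,12,32]\\ \hline
\end{array}$$

For $\hat Q_8$ the vector $\ell=(2,1,0)$ gives the same lattice $T\simeq[4,2,6]$. Since $\ell\not\equiv(1,0,0)\bmod 2$, the surface $Y$ is not a Kummer surface and there is no structure. So the existence of a structure depends on the action, and not only on $T_A$.

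\section{Two examples with Picard number 19}\label{sec:19}

\subsection{The family with transcendental lattice $U\oplus\lat4$}
For $G=C_4$ take $T=(a+b)^\perp\simeq U\oplus\lat4\simeq\Theta_0$. Then $T_Y\simeq U(4)\oplus\lat4$, so $Y$ is a Kummer surface. By Theorem \ref{thm:4}, every member of this 1-dimensional family has a strict structure of order 4.

\subsection{The square of an elliptic curve}
Let $A=F\times F$, where $F$ is an elliptic curve without complex multiplication, so that $T\simeq U\oplus\lat2$. The subgroups $C_4$ and $C_6$ of $SL_2(\Z)$ act on $A$.

The pair $(A,C_6)$ has no structure, as already shown in \cite{GP}. Nevertheless $Km_6(A)$, whose transcendental lattice is $U(6)\oplus\lat{12}$, is birational to $X_A/\mathfrak S_3$ by Theorem \ref{main2}$(1)$.

For $(A,C_4)$ we have $0\neq E'\subset A_T\simeq\Z/2\Z$. So $T'=T^*$ and $T_Y\simeq U(4)\oplus\lat2$, and $Km_4(A)$ is not a Kummer surface. The composition
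$$X_A\dashrightarrow Km_2(A)\dashrightarrow Km_4(A)$$
is a rational map of degree 4. By Theorem \ref{main2}$(2)$, neither this nor any other dominant rational map from $X_A$ to $Km_4(A)$ is Galois.

\end{document}
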